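\documentclass{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bz}{\boldsymbol{0}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\title{A Khintchine-type law for multi-dimensional Poissonian pair correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
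\maketitle

\begin{abstract}
Let $(a_n)$ be an increasing sequence of integers. The known conditions for $(\{a_n\ba\})$ to have Poissonian pair correlations for almost all $\ba\in\RR^d$ are formulated in terms of the additive energy, and they are either necessary or sufficient. We give a condition which is both, in a range of energies containing the critical order $N^3/\log N$. It asks for the convergence of a series, built from the popular differences of the sequence, and of an integral, built from its large exponential sums.

If either diverges, then for every sequence and every $d\ge2$ the pair correlations are almost never Poissonian. If both converge, they are almost always Poissonian, provided that $d\geq5$ and the energy is $O(N^3/(\log N)^C)$ for some $C>2/3$. For large $d$, any $C>1/2$ suffices. We also show that the metric Poissonian property depends on the dimension, and can set in at any prescribed dimension $D\ge5$.
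\end{abstract}

\section{Introduction and statement of results}

Pair correlations compare the small distances in a point set with those among independent random points. Their metric theory for dilated integer sequences goes back to Rudnick and Sarnak \cite{RS}. We use the multi-dimensional notion of Hinrichs, Kaltenb\"ock, Larcher, Stockinger and Ullrich \cite{HKLSU}.

Write $|\bx|$ for the maximum norm of $\bx\in\RR^d$, and $\|\bx\|_\infty$ for the distance from $\bx$ to $\ZZ^d$ in this norm. Throughout, $(a_n)_{n\in\NN}$ is a strictly increasing sequence of positive integers and $A_N=\{a_1,\dots,a_N\}$. For $\ba\in\RR^d$, the sequence $(\{a_n\ba\})_{n\in\NN}$ has \emph{Poissonian pair correlations} if
\[
F_N(s):=\frac1N\#\Big\{1\le l\ne m\le N:\ \|(a_l-a_m)\ba\|_\infty\le \frac{s}{N^{1/d}}\Big\}\longrightarrow(2s)^d
\]
for all $s\ge0$. If this holds for almost all $\ba$, we call $(a_n)$ \emph{metric Poissonian in dimension $d$}.

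The main problem of the metric theory is to say which sequences have this property. Aistleitner, Larcher and Lewko \cite{ALL} related it to the additive energy $E(A_N)$, the number of solutions of $a+b=a'+b'$ in $A_N$. We put $\cE_N:=E(A_N)/N^3$. The following is due to Bloom and Walker \cite{BW} for $d=1$, and is \cite[Theorem 4]{HKLSU} for $d\ge2$; see also \cite{BDM}.

\begin{theo}\label{thA}
If $\cE_N\ll(\log N)^{-C}$ for a sufficiently large constant $C$, then $(a_n)$ is metric Poissonian in dimension $d$.
\end{theo}

In the opposite direction, energy of maximal order excludes Poissonian pair correlations \cite[Theorem 5]{HKLSU}. Walker \cite{W} showed that the primes, for which $\cE_N\asymp1/\log N$, are not metric Poissonian in dimension one. Bloom, Chow, Gafni and Walker \cite{BCGW} asked whether there is a law like Khintchine's theorem, with the series $\sum\cE_N/N$ as the test. Aistleitner, Lachmann and Technau \cite{ALT} showed that this is not the right test: in dimension one there are metric Poissonian sequences with $\cE_N\gg(\log N)^{-3/4-\eps}$.

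We show that in higher dimensions a law of Khintchine type does hold, with two finer quantities in place of the energy. With $e(x)=\exp(2\pi ix)$, put
\[
\rho_N(v):=\frac1N\#\{(a,a')\in A_N^2:\ a-a'=v\},\qquad
w_N(\theta):=\Big|\frac1N\sum_{a\in A_N}e(a\theta)\Big|^2 .
\]
For $\eps>0$, $v\in\NN$ and $\theta\in\RR$ define
\begin{align*}
\Psi_\eps(v)&:=\sup\Big\{\frac1{NJ^d}:\ N,J\in\NN,\ \sum_{j=1}^J\rho_N(jv)\ge\eps\Big\},\\
\Phi_\eps(\theta)&:=\sup\Big\{\frac N{J^d}:\ N,J\in\NN,\ \sum_{j=1}^Jw_N(j\theta)\ge\eps\Big\},
\end{align*}
where $\sup\emptyset=0$. Our two conditions are
\begin{equation}\label{condA}
\sum_{v=1}^\infty\Psi_\eps(v)<\infty
\end{equation}
and
\begin{equation}\label{condB}
\int_0^1\Phi_\eps(\theta)\,d\theta<\infty .
\end{equation}
The first prevents the multiples of a single difference from producing too many close pairs. The second prevents the points from gathering near a single family of parallel hyperplanes. The divergence half of the law needs no assumption on the sequence.

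\begin{theorem}\label{th1}
Let $d\ge2$. If \eqref{condA} or \eqref{condB} fails for some $\eps>0$, then for almost all $\ba\in\RR^d$ the sequence $(\{a_n\ba\})$ does not have Poissonian pair correlations.
\end{theorem}

For example, $w_N(\theta)\ge1/2$ when $0\le\theta\le1/(10a_N)$, and therefore $\int_0^1\Phi_{1/2}\ge\sum_N1/(10a_N)$. So Theorem \ref{th1} applies to every sequence with $\sum1/a_n=\infty$, in particular to the primes.

Our main result says that, well beyond the range of Theorem \ref{thA}, there is no other obstruction.

\begin{theorem}\label{th2}
Let $d\ge5$, let $k$ be the largest even integer less than $d$, and suppose that
\begin{equation}\label{energy}
\sum_{N=1}^\infty\frac{\cE_N^{\,2-2/k}}{N}<\infty .
\end{equation}
Then $(a_n)$ is metric Poissonian in dimension $d$ if and only if \eqref{condA} and \eqref{condB} hold for every $\eps>0$.
\end{theorem}

Hypothesis \eqref{energy} holds if $\cE_N\ll(\log N)^{-C}$ with $C>k/(2k-2)$. Thus every $C>2/3$ is admissible for all $d\ge5$, and every $C>1/2$ is admissible for large $d$. No regularity or monotonicity is assumed. In particular, for $d\geq5$ the theorem decides all sequences whose energy is near the critical order $N^3/\log N$ of \cite{BCGW}.

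Conditions \eqref{condA}, \eqref{condB} and \eqref{energy} become weaker as $d$ grows. Hence a sequence which satisfies \eqref{energy} and is metric Poissonian in some dimension $d\ge5$ remains so in all higher dimensions. The converse fails, although the dimension plays no role in the hypothesis of Theorem \ref{thA}.

\begin{theorem}\label{th3}
For every integer $D\ge5$ there is a sequence $(a_n)$ which is metric Poissonian in every dimension $d\ge D$, while for $2\le d<D$ the sequence $(\{a_n\ba\})$ has Poissonian pair correlations for almost no $\ba\in\RR^d$.
\end{theorem}

To prove Theorem \ref{th2} we remove from $w_N$ both its large values and its large Fourier coefficients. The remainder has very small $k$-th moment. Each of the two removed parts is handled by the principle, familiar from sums of independent variables, that a large deviation comes from one large summand. Two classical tools of metric Diophantine approximation are used as well: the pairwise independence of linear forms \cite{Sp}, and Gallagher's treatment of simultaneous approximation \cite{G}. The idea of destroying Poissonian pair correlations by embedded progressions, used in Theorem \ref{th3}, goes back to Bourgain's appendix to \cite{ALL}; see also \cite{LT}.

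We do not obtain a criterion for all sequences and all dimensions. Our method says nothing about $d=1$, and we leave open whether \eqref{condA} and \eqref{condB} suffice, under a logarithmic saving in the energy, when $2\le d\le4$ or $C\le1/2$.

\section{Proof of Theorem \ref{th1}}

We first fix notation for this section and the next. Probabilities and expectations refer to a uniformly distributed $\ba\in[0,1)^d$. We write $M=N^{1/d}$, $Q=[-1,1]^d$ and $\widehat f(\bxi)=\int f(\bx)e(-\langle\bxi,\bx\rangle)\,d\bx$. Consider the positive measures
\[
\nu_N:=\frac1N\sum_{a,a'\in A_N}\ \sum_{\bq\in\ZZ^d}\delta_{M((a-a')\ba+\bq)},\qquad
\mu_N:=\sum_{\bh\in\ZZ^d}w_N(\langle\bh,\ba\rangle)\,\delta_{\bh/M}.
\]
Then $\nu_N(sQ)=1+F_N(s)$ for $s<M/2$. By Poisson summation,
\begin{equation}\label{poisson}
\int f\,d\nu_N=\int\widehat f\,d\mu_N
\end{equation}
for every Schwartz function $f$.

Fix an even smooth $\kappa\ge0$, supported in $Q$, with $\widehat\kappa\ge0$ everywhere and $\widehat\kappa\ge1$ on $Q$. A multiple of the convolution square of a narrow bump will do. Applying \eqref{poisson} to modulations of $\kappa$ and to translates of $\widehat\kappa$, and using positivity, we get
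\begin{equation}\label{transl}
\mu_N(\bxi+Q)\le\int\kappa\,d\nu_N,\qquad
\nu_N(\bx+Q)\le\int\kappa\,d\mu_N=\int\widehat\kappa\,d\nu_N
\end{equation}
for all $\bxi,\bx\in\RR^d$.

Let $\cP$ be the set of primitive vectors in $\ZZ^d$ whose first non-zero coordinate is positive. Any two of them are linearly independent, so the variables $\langle\bh,\ba\rangle\bmod1$, $\bh\in\cP$, are uniform and pairwise independent. For $T\ge2$ there are $\asymp T^d$ vectors $\bh\in\cP$ with $|\bh|<T$. Hence, for every $c>0$,
\begin{equation}\label{series}
\sum_{\bh\in\cP}\PP\big(\Phi_\eps(\langle\bh,\ba\rangle)>c|\bh|^d\big)<\infty
\quad\Longleftrightarrow\quad\int_0^1\Phi_\eps<\infty .
\end{equation}

\medskip
\noindent\emph{Suppose that \eqref{condA} fails.}
Gallagher's theorem \cite{G} states that if $d\ge2$ and $\psi:\NN\to[0,1/2]$ is any function with $\sum\psi(v)^d=\infty$, then for almost all $\ba$ there are infinitely many $v$ with $\|v\ba\|_\infty<\psi(v)$. Choose $s\in(0,1/2)$ with $(2s)^d<\eps$ and take $\psi=s\Psi_\eps^{1/d}$.

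For each solution $v$ there are $N$ and $J$ such that
\[
\|v\ba\|_\infty<\frac s{JN^{1/d}},\qquad\sum_{j\le J}\rho_N(jv)\ge\eps .
\]
All pairs with a difference $jv$, $j\le J$, are then counted by $F_N(s)$, so $F_N(s)\ge\eps$. Since $v<a_N$, these $N$ are unbounded. Thus $F_N(s)$ does not tend to $(2s)^d$.

\medskip
\noindent\emph{Suppose that \eqref{condB} fails.}
We use \eqref{series} and the Borel--Cantelli lemma for pairwise independent events. Almost surely, for every $i\in\NN$ there is an $\bh\in\cP$ with $\Phi_\eps(\langle\bh,\ba\rangle)>i^d|\bh|^d$. So there are $N_i$ and $J$ with
\[
J|\bh|<\frac{N_i^{1/d}}{i},\qquad\sum_{j\le J}w_{N_i}(\langle j\bh,\ba\rangle)\ge\eps .
\]
In particular $N_i\to\infty$. Since $w_N(0)=1$, we have $\mu_{N_i}(Q/i)\ge1+\eps$.

Assume that such an $\ba$ gives Poissonian pair correlations. By \eqref{transl}, the masses $\mu_N(\bxi+Q)$ are bounded uniformly in $N$ and $\bxi$. So a subsequence of $(\mu_{N_i})$ converges, against all Schwartz functions, to a measure $\mu$ with the same bound, and $\mu(\{\bz\})\ge1+\eps$.

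Let $g$ be even and smooth, with $0\le g\le\mathbf 1_Q$. Applying \eqref{poisson} to $g(\bx/s)$ and passing to the limit gives
\[
s^d\int\widehat g(s\bxi)\,d\mu(\bxi)\le1+(2s)^d .
\]
Divide by $s^d$ and let $s\to\infty$. By dominated convergence, $\mu(\{\bz\})\int g\le2^d$. As $\int g$ can be arbitrarily close to $2^d$, this contradicts $\mu(\{\bz\})\ge1+\eps$. \hfill$\square$

\section{Proof of Theorem \ref{th2}}

Necessity is contained in Theorem \ref{th1}. For sufficiency we need three lemmas. The first concerns a function whose values and Fourier coefficients are both small.

\begin{lemma}\label{lem1}
Let $0<\cE\le\eta^2$, and let $u$ be a real measurable function of period one such that
\begin{equation}\label{flat}
\int_0^1u=0,\qquad\int_0^1u^2\le\frac{\cE}N,\qquad\sup_\theta|u(\theta)|\le\eta,\qquad\sup_{v\in\ZZ}|\widehat u(v)|\le\frac\eta N .
\end{equation}
If the non-zero vectors $\bh_1,\dots,\bh_k\in\ZZ^d$ have rank $r$, then
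\[
\Big|\EE\prod_{i=1}^ku(\langle\bh_i,\ba\rangle)\Big|\le N^{-r}\,\cE\,\eta^{k-2}.
\]
\end{lemma}

\noindent\emph{Proof.}
The Fej\'er means of $u$ satisfy \eqref{flat} and converge to $u$ in $L^k$. So we may assume that $u$ is a trigonometric polynomial.

We use two theorems of Edmonds \cite{E1,E2} on a finite family $H$ of vectors.
\begin{itemize}
\item[(i)] If $|G|\le2\rk G$ for all $G\subset H$, then $H$ is the union of two linearly independent subfamilies.
\item[(ii)] If $|H\setminus G|\ge2(\rk H-\rk G)$ for all $G\subset H$, then $H$ contains two disjoint bases of its span.
\end{itemize}
Identify subfamilies with sets of indices, and choose $I\subset\{1,\dots,k\}$, possibly empty, maximising $|I|-2\rk I$. Let $V$ be its span, $r_0=\dim V$, and let $I'$ be the complement of $I$. By maximality, $I$ satisfies the hypothesis of (ii), and the images in $\RR^d/V$ of the vectors of $I'$ satisfy the hypothesis of (i).

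Expand the factors with $i\in I'$ in Fourier series. The product of the other factors has all its frequencies in $V$. The expectation is therefore at most $\Sigma_1\Sigma_2$ in absolute value, where
\[
\Sigma_1=\EE\prod_{i\in I}|u(\langle\bh_i,\ba\rangle)|,\qquad
\Sigma_2=\sum_{\substack{(v_i)\in\ZZ^{I'}\\ \sum v_i\bh_i\in V}}\ \prod_{i\in I'}|\widehat u(v_i)| .
\]

In $\Sigma_1$, apply the Cauchy--Schwarz inequality to the products over the two disjoint bases, and bound the remaining factors by $\eta$. The linear forms of a basis are independent modulo one, so
\[
\Sigma_1\le(\cE/N)^{r_0}\,\eta^{|I|-2r_0}.
\]

For $\Sigma_2$, extend the two independent families covering $I'$ to bases of $I'$ modulo $V$. Their complements $C_1,C_2$ in $I'$ are disjoint, and both have $c=|I'|-(r-r_0)$ elements. A tuple $(v_i)$ occurring in $\Sigma_2$ is determined by its entries on $C_1$, and also by its entries on $C_2$. The Cauchy--Schwarz inequality and Parseval's identity give
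\[
\Sigma_2\le(\cE/N)^{c}\,(\eta/N)^{|I'|-2c}.
\]

Thus $\Sigma_1\Sigma_2\le N^{-r}\cE^j\eta^{k-2j}$ with $j=r_0+c$. If $j\ge1$, the claim follows from $\cE\le\eta^2$. If $j=0$, then $I$ is empty and all the $\bh_i$ are linearly independent, so the expectation is zero. \hfill$\square$

\begin{lemma}\label{lem2}
Let $k<d$ be even, let $T\ge1$, and let $u$ be as in Lemma \ref{lem1}. For real coefficients with $|c_{\bh}|\le1$,
\[
\EE\Big(\sum_{0<|\bh|\le TM}c_{\bh}\,u(\langle\bh,\ba\rangle)\Big)^k\ll_{d,T}\cE\,\eta^{k-2}.
\]
\end{lemma}

\noindent\emph{Proof.}
By Lemma \ref{lem1} it is enough to show that there are $O(N^r)$ integer $k\times d$ matrices of rank $r$ with entries bounded by $TM$. This is known \cite{K}, and we recall the argument.

The columns of such a matrix lie in a primitive sublattice $\Lambda\subset\ZZ^k$ of rank $r$. Since $\Lambda$ contains $r$ independent vectors of length $O(M)$, it has $O(M^r/\det\Lambda)$ points in $[-TM,TM]^k$. The number of matrices is therefore $O\big(N^r\sum_\Lambda(\det\Lambda)^{-d}\big)$. By a theorem of Schmidt \cite{Sch}, $\ZZ^k$ has $O(H^k)$ primitive sublattices of rank $r$ and determinant at most $H$. As $d>k$, the sum converges. \hfill$\square$

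\medskip
The last lemma is a standard overlap estimate, compare \cite{G}.

\begin{lemma}\label{lem3}
Let $v>v'\ge1$ and $0<\delta<1/2$. The probability that there are $\bq,\bq'\in\ZZ^d$ with
\[
|v\ba-\bq|\le\delta,\qquad|v'\ba-\bq'|\le\delta,\qquad\bq/v\ne\bq'/v'
\]
is at most $(12\delta^2)^d$.
\end{lemma}

\noindent\emph{Proof.}
Write $v=gj$ and $v'=gj'$ with $j,j'$ coprime. The vector $\bb=g\ba$ is uniform modulo $\ZZ^d$. The integer vector $\bn=j\bq'-j'\bq$ is non-zero and satisfies $|\bn|\le2j\delta$, so it has at most $(6j\delta)^d$ possible values. Each value determines $\bq$ modulo $j$, and so confines $\bb$ modulo $\ZZ^d$ to a cube of side $2\delta/j$. \hfill$\square$

\medskip
Now assume \eqref{energy}, and \eqref{condA} and \eqref{condB} for all $\eps>0$. Fix $b>1$ and put $\cN=\{\lceil b^i\rceil:i\in\NN\}$. Since $\cE_N\le8\cE_{N'}$ for $N\le N'\le2N$, we have
\begin{equation}\label{summable}
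\sum_{N\in\cN}\cE_N^{\,2-2/k}<\infty .
\end{equation}
Until the end of Step 4, $N$ tends to infinity through $\cN$.

\medskip
\noindent\emph{Step 1: the decomposition.}
Write $\cE=\cE_N$ and $\eta=\cE^{1/k}$. We have $\widehat{w_N}(v)=\rho_N(v)/N$ and
\[
N\int_0^1w_N^2=\frac1N\sum_{v\in\ZZ}\rho_N(v)^2=\cE\in[1/N,1].
\]
Define
\[
p(\theta):=\frac1N\sum_{\substack{v\ne0\\ \rho_N(v)>\eta}}\rho_N(v)e(v\theta),\qquad
t:=w_N\mathbf 1_{\{w_N>\eta\}},\qquad\tau:=\int_0^1t,
\]
and define $u$ by
\begin{equation}\label{decomp}
w_N=\frac1N-\tau+p+t+u .
\end{equation}
The two expressions for $\cE$ give
\begin{equation}\label{mass}
\sup|p|=p(0)\le\cE/\eta,\qquad N\tau\le\cE/\eta .
\end{equation}
Since $\cE/\eta\le\eta$ and $1/N\le\eta$, it follows that $|u|\le4\eta$ and $|\widehat u|\le2\eta/N$. Moreover $u$ has mean zero, and
\[
\|u\|_2\le\|w_N-1/N-p\|_2+\|t-\tau\|_2\le2\sqrt{\cE/N}.
\]
So $u/4$ satisfies \eqref{flat}.

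Let $f$ be a real even Schwartz function with $\widehat f$ supported in $TQ$, where $T\geq1$. Note that $\cE\eta^{k-2}=\cE^{2-2/k}$. By Lemma \ref{lem2} and \eqref{summable},
\begin{equation}\label{limU}
\sum_{\bh\ne\bz}\widehat f(\bh/M)\,u(\langle\bh,\ba\rangle)\longrightarrow0\qquad\text{almost surely.}
\end{equation}

For $p$ and $t$ we use the following observation about non-negative numbers $y_i$:
\begin{equation}\label{twojumps}
\sum_iy_i\ge2\eps\ \text{ and }\ \max_iy_i<\eps\quad\Longrightarrow\quad\sum_{i\ne i'}y_iy_{i'}\ge2\eps^2 .
\end{equation}

\medskip
\noindent\emph{Step 2: the large values.}
We claim that
\begin{equation}\label{limY}
\sum_{0<|\bh|\le TM}t(\langle\bh,\ba\rangle)\longrightarrow0\qquad\text{almost surely.}
\end{equation}
The sum equals $2\sum_{\bh\in\cP}Y_{\bh}$, where
\[
Y_{\bh}:=\sum_{1\le j\le TM/|\bh|}t(j\langle\bh,\ba\rangle).
\]
These variables are pairwise independent. By \eqref{mass},
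\[
\EE\sum_{\bh\ne\bh'}Y_{\bh}Y_{\bh'}\le\Big(\sum_{\bh}\EE Y_{\bh}\Big)^2\ll(N\tau)^2\le\cE^{2-2/k}.
\]
Hence $\sum_{\bh\ne\bh'}Y_{\bh}Y_{\bh'}\to0$ almost surely. By \eqref{twojumps} it remains to show that, for each $\eps>0$, almost surely $\max Y_{\bh}<\eps$ for all large $N$.

If $Y_{\bh}\ge\eps$, then $\Phi_\eps(\langle\bh,\ba\rangle)\ge|\bh|^d/T^d$. This inequality does not involve $N$. By \eqref{condB} and \eqref{series}, it almost surely holds for only finitely many $\bh$. For each fixed $\bh$ we have $\EE Y_{\bh}\le TM/N$, which is summable over $\cN$, so $Y_{\bh}\to0$ almost surely. This proves \eqref{limY}.

\medskip
\noindent\emph{Step 3: the popular differences.}
Fix $S\in\NN$ and let $M>2S$. Call $v\in\NN$ a \emph{hit} if $\rho_N(v)>\eta$ and $|v\ba-\bq|\le S/M$ for some $\bq\in\ZZ^d$, which is then unique. We claim that
\begin{equation}\label{limX}
\sum_{v\text{ a hit}}\rho_N(v)\longrightarrow0\qquad\text{almost surely.}
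\end{equation}
Divide the hits into classes according to the rational point $\bq/v$, and let $X_1,X_2,\dots$ be the sums of $\rho_N$ over the classes. By Lemma \ref{lem3} and \eqref{mass},
\[
\EE\sum_{i\ne i'}X_iX_{i'}\ll\frac1{N^2}\Big(\sum_{\substack{v\geq1\\ \rho_N(v)>\eta}}\rho_N(v)\Big)^2\le\cE^{2-2/k}.
\]
As in Step 2, it remains to exclude a class with $X_i\ge\eps$.

Let $\bq_0/v_0$ be the rational point of such a class, with $v_0$ minimal. Its members are multiples of $v_0$; let $Jv_0$ be the largest. Then $\sum_{j\le J}\rho_N(jv_0)\ge\eps$ and $|v_0\ba-\bq_0|\le S/(JM)$. Consequently
\[
\|v_0\ba\|_\infty\le S\,\Psi_\eps(v_0)^{1/d}\qquad\text{and}\qquad\|v_0\ba\|_\infty\le S/M .
\]
By \eqref{condA} and the Borel--Cantelli lemma, the first inequality almost surely has finitely many solutions $v_0$. Almost surely each of them has $\|v_0\ba\|_\infty>0$, and so violates the second inequality for large $N$. This proves \eqref{limX}.

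\medskip
\noindent\emph{Step 4: convergence along $\cN$.}
Insert \eqref{decomp} into the terms $\bh\ne\bz$ on the right of \eqref{poisson}. The term $\bh=\bz$ is $\int f$. The constant $1/N-\tau$ contributes $f(0)+o(1)$, by \eqref{mass} and the convergence of Riemann sums. The contributions of $u$ and $t$ tend to zero by \eqref{limU} and \eqref{limY}. By Poisson summation, $p$ contributes
\[
\sum_{\substack{v\ne0\\ \rho_N(v)>\eta}}\rho_N(v)\sum_{\bq\in\ZZ^d}f\big(M(v\ba+\bq)\big)-p(0)\int f .
\]
Here $p(0)\to0$. The double sum is the integral of $f$ against a positive measure which is at most $\nu_N$, and whose mass on $SQ$ tends to zero by \eqref{limX}. Outside $SQ$ we use the second bound in \eqref{transl}. Thus, almost surely, for every $S\in\NN$,
\begin{equation}\label{absorb}
\Big|\int f\,d\nu_N-f(0)-\int f\Big|\le o(1)+\omega_f(S)\int\widehat\kappa\,d\nu_N ,
\end{equation}
where $\omega_f(S)$ depends only on $f$ and $S$ and tends to zero as $S\to\infty$.

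The choice $f=\widehat\kappa$ is allowed. Taking $S$ with $\omega_{\widehat\kappa}(S)\le1/2$, we see that $\int\widehat\kappa\,d\nu_N$ is almost surely bounded. For general $f$, letting $S\to\infty$ in \eqref{absorb} now gives
\[
\int f\,d\nu_N\longrightarrow f(0)+\int f\qquad\text{almost surely.}
\]
Countably many such $f$ are dense in the space of real even Schwartz functions, and the masses $\nu_N(\bx+Q)$ are uniformly bounded by \eqref{transl}. Hence, almost surely, the convergence holds for all real even Schwartz functions at once. Approximating cubes from inside and outside, we get $F_N(s)\to(2s)^d$ along $\cN$ for all $s\geq0$.

\medskip
\noindent\emph{Step 5: all $N$.}
If $N_1\le N\le N_2$ with $N_1,N_2$ consecutive in $\cN$, then
\[
N_1F_{N_1}\big(s(N_1/N_2)^{1/d}\big)\le NF_N(s)\le N_2F_{N_2}\big(s(N_2/N_1)^{1/d}\big).
\]
So almost surely all limit points of $F_N(s)$ lie between $b^{-2}(2s)^d$ and $b^2(2s)^d$. Letting $b\to1$ along a sequence completes the proof. \hfill$\square$

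\section{Proof of Theorem \ref{th3}}

We begin with a convenient way of checking the conditions. For a non-negative function $g$ on $\NN$ or on $\RR/\ZZ$, let $J_g(x)$ be the least $J$ with $\sum_{j\le J}g(jx)\ge\eps$, and $J_g(x)=\infty$ if there is none. The proof of Theorem \ref{th2} uses the suprema in $\Psi_\eps$ and $\Phi_\eps$ only over $N\in\cN$. Given \eqref{energy}, the sequence is therefore metric Poissonian if
\begin{equation}\label{check}
\sum_{N\in\cN}\Big(\frac1N\sum_{v\ge1}J_{\rho_N}(v)^{-d}+N\int_0^1J_{w_N}(\theta)^{-d}\,d\theta\Big)<\infty
\end{equation}
for all $\eps>0$ and $b>1$.

Equip $\NN$ with counting measure and $\RR/\ZZ$ with Lebesgue measure. Always $J_g\ge\eps/\sup g$. By Chebyshev's inequality, the set $\{J_g\le J\}$ has measure at most $\eps^{-2}J^2\|g\|_2^2$. Summing dyadically in $J$, we obtain for $d\ge3$
\begin{equation}\label{crude}
\int J_g^{-d}\ll_{\eps,d}(\sup g)^{d-2}\,\|g\|_2^2 .
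\end{equation}
In particular, each term of \eqref{check} is $O(\cE_N)$, so Theorem \ref{th2} contains Theorem \ref{thA} for $d\ge5$. Note also that if $g\le g_1+g_2$, we may treat $g_1$ and $g_2$ separately, with $\eps/2$ in place of $\eps$.

\medskip
\noindent\emph{The sequence.}
Put $\gamma=1/(4D)$. The sequence is a union of runs of consecutive integers, each beginning beyond ten times the end of the previous one. It is built in stages. Stage $m$ consists of $\lceil m^{3/4-\gamma}\rceil$ \emph{long} runs, of length $\ell_m=\lceil2^mm^{-3/4}\rceil$, followed by $2^m$ \emph{isolated points}, that is, runs of length one.

Let $a_N$ belong to stage $m$, so that $N\asymp2^m$. Let $L$ be the part of $A_N$ lying in long runs. Then $|L|\ll Nm^{-\gamma}$.

For $v\ge1$ write $\rho_N=\rho'+\rho''$, where $\rho'$ counts pairs within one run and $\rho''$ counts pairs from different runs. Then $\rho'\le|L|/N\ll m^{-\gamma}$, and $\rho'(v)=0$ for $v\ge\ell_m$. If $a-a'=v$ with $a,a'$ in different runs, then $v<a<10v/9$. This confines $a$ to one run, so $\rho''\le\ell_m/N\ll m^{-3/4}$.

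The same bounds, applied to the $|L|^2$ pairs from $L$, give $E(L)\ll\ell_m|L|^2$. The isolated points form a Sidon set, which has energy $O(N^2)$. By the triangle inequality in $L^4$,
\[
\cE_N\ll m^{-3/4-2\gamma}.
\]
Since $3/4>2/3$, hypothesis \eqref{energy} holds for every $d\ge5$.

\medskip
\noindent\emph{The case $d\ge D$.}
We bound the four contributions to the term of \eqref{check} belonging to $N$.
\begin{itemize}
\item We have $\sum_{j\le J}\rho'(jv)\ll m^{-\gamma}\min(J,\ell_m/v)$. So $J_{\rho'}(v)$ is finite only for $v\ll\ell_mm^{-\gamma}$, and then $J_{\rho'}(v)\gg m^\gamma$. Thus $\rho'$ contributes $O(m^{-3/4-(d+1)\gamma})$.
\item By \eqref{crude}, $\rho''$ contributes $O(m^{-3(d-2)/4})=O(m^{-2})$.
\item We have $w_N\le2w'+2w''$, where $w'$ and $w''$ are defined like $w_N$, with the sum restricted to $L$ and to the isolated points respectively. Here $w'\ll m^{-2\gamma}$ and $N\|w'\|_2^2\le\cE_N$. By \eqref{crude}, $w'$ contributes $O(m^{-3/4-(2d-2)\gamma})$.
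\item Finally $w''\leq1$ and $N\|w''\|_2^2\ll1/N$, so $w''$ contributes $O(2^{-m})$.
\end{itemize}
Each stage contains boundedly many $N\in\cN$. For $d\ge D$ we have $(2d-2)\gamma\ge(d+1)\gamma>1/4$, so \eqref{check} holds.

\medskip
\noindent\emph{The case $2\le d<D$.}
Let $a_N$ be the last element of stage $m$. There is a constant $c>0$ such that $\rho_N(v)\ge cm^{-\gamma}$ for $1\le v\le\ell_m/2$. Put $J_m=\lceil m^\gamma/c\rceil$ and $V_m=\ell_m/(2J_m)$. For $v\le V_m$ we have $\sum_{j\le J_m}\rho_N(jv)\ge1$, and hence $\Psi_1(v)\gg2^{-m}m^{-d\gamma}$. Since $V_m/V_{m-1}\to2$,
\[
\sum_{V_{m-1}<v\le V_m}\Psi_1(v)\gg m^{-3/4-(d+1)\gamma}\ge\frac1m
\]
for large $m$. So \eqref{condA} fails, and Theorem \ref{th1} applies. \hfill$\square$

\end{document}
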